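\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\exc}{exc}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title[Graphs with a large forbidden subgraph]{The typical structure of graphs with a large forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pr\"omel and Steger states that if $H$ is a fixed edge-critical graph with chromatic number $r+1$, then almost all $H$-free graphs on $n$ vertices are $r$-partite. We prove a version of this theorem in which $H$ grows with $n$. It covers graphs with $n^{1-o(1)}$ vertices, graphs of unbounded chromatic number, and graphs that are almost too dense to appear in $G(n,1/2)$. We extend the counting theorem of Erd\H{o}s, Frankl and R\"odl to essentially the same range. We also count the graphs with no induced copy of $H$, for every $H$ with up to $(2-o(1))\log_2 n$ vertices, which is asymptotically best possible. The proofs combine an entropy argument, which takes the place of the container method, with a robust form of the Erd\H{o}s--Simonovits stability theorem.
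\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many graphs on $n$ vertices avoid a given graph $H$, and what do most of them look like? The first answers were given by Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, who showed that a typical triangle-free graph is bipartite, and by Kolaitis, Pr\"omel and Rothschild~\cite{KPR}, who showed that a typical $K_{r+1}$-free graph is $r$-partite. Pr\"omel and Steger~\cite{PS} reached the same conclusion for every \emph{edge-critical} graph $H$ with $\chi(H)=r+1$, that is, every such graph with an edge whose removal lowers the chromatic number. For an arbitrary $H$ with $\chi(H)=r+1$, Erd\H{o}s, Frankl and R\"odl~\cite{EFR} proved that there are $2^{t_r(n)+o(n^2)}$ $H$-free graphs, where $t_r(n)$ is the number of edges of the $r$-partite Tur\'an graph.

In all of these theorems $H$ is fixed. In this paper we allow it to depend on $n$, and our hypothesis involves two further parameters. The first is the \emph{$2$-density} $m_2(H)$, the maximum of $(e(F)-1)/(v(F)-2)$ over subgraphs $F$ with at least three vertices. The second is
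\[
s(H)=\min\big\{ d(H),\,\alpha(H) \big\},
\]
where $d(H)$ is the degeneracy of $H$ and $\alpha(H)$ is its independence number. Our main result is as follows.\footnote{Graphs are labelled, logarithms without a base are natural, and $h$ denotes the binary entropy function.}

\begin{theorem}\label{thm:main}
There exists a constant $C>0$ such that the following holds. If $H$ is an edge-critical graph with $\chi(H)=r+1\ge 3$, and
\begin{equation}\label{eq:main}
m_2(H)+\log_2 v(H)\,\le\,\log_2 n-C\sqrt{s(H)\log r\,\log n},
\end{equation}
then all but an $e^{-\sqrt n}$-proportion of the $H$-free graphs on $n$ vertices are $r$-partite.
\end{theorem}

Writing $K_r(s)$ for the complete $r$-partite graph with parts of size $s$, we see that for fixed $\eps>0$ and large $n$ the theorem applies to:
\begin{itemize}
\item every edge-critical graph with at most $n^{1-\eps}$ vertices and degeneracy at most $c(\eps)\log n/\log r$;
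\item every odd cycle of length at most $n\exp(-C'\sqrt{\log n})$;
\item the graph $K_r(s)$ plus an edge, if $r\to\infty$ and $rs\le(2-\eps)\log_2 n$;
\item the clique $K_{r+1}$, if $r\le 2\log_2 n-C'\sqrt{\log n\log\log n}$.
\end{itemize}

The leading term in~\eqref{eq:main} cannot be increased. Clearly we need $v(H)\le n$. Moreover, suppose that $r\le\sqrt n$ and $e(H)/v(H)\ge\big(1-\frac1{4\sqrt r}\big)\log_2 n$, and set $p=\frac12-\frac1{4\sqrt r}$. The expected number of copies of $H$ in $G(n,p)$ is then $o(1)$, so there are at least $2^{h(p)\binom n2-O(n)}$ $H$-free graphs. Since $h(p)\ge1-1/4r$, almost none of these are $r$-partite. For $K_r(s)$ plus an edge, this shows that even the last term of~\eqref{eq:main} is sharp up to a factor $O(\sqrt{\log r})$. We do not know whether that factor can be removed.

Growing forbidden subgraphs were first considered by Bollob\'as and Nikiforov~\cite{BN}. They obtained the estimate $2^{t_r(n)+o(n^2)}$ when $v(H)=o(\log n)$, and for fixed $r$ they also allowed one colour class to be very large. When $r\to\infty$ the natural error term is $o(n^2/r)$, and the earlier results known to us concern cliques. Mousset, Nenadov and Steger~\cite{MNS} attained this error term for $r\le(\log n)^{1/4}/2$. Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBCLMS} proved that almost all $K_{r+1}$-free graphs are $r$-partite when $r\le(\log n)^{1/4}$. Balogh and Samotij~\cite{BS} extended this to $r\le\log n/(121\log\log n)$, and suggested that it might hold up to $(2-\eps)\log_2n$.

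Our second theorem gives the number and the rough structure of $H$-free graphs when $H$ need not be edge-critical. As in~\cite{BBCLMS}, a graph is \emph{$t$-far from being $r$-partite} if every $r$-partition of its vertex set has at least $t$ interior edges, and is \emph{$t$-close} otherwise.

\begin{theorem}\label{thm:count}
There exists a constant $C>0$ such that the following holds. Let $H$ be a graph with $\chi(H)=r+1\ge3$, let $0<\eps\le1/(r+1)$, and suppose that
\begin{equation}\label{eq:eps}
m_2(H)+\log_2 v(H)\,\le\,\log_2 n-C\sqrt{s(H)\log(1/\eps)\log n}.
\end{equation}
Then the number of $H$-free graphs on $n$ vertices lies between $2^{t_r(n)}$ and $2^{t_r(n)+\eps n^2}$, and all but an $e^{-\sqrt n}$-proportion of them are $\eps n^2$-close to being $r$-partite.
\end{theorem}

For induced subgraphs we need no assumption other than on the order of $H$. The \emph{colouring number} of $H$ is the largest $r$ such that, for some $0\le a\le r$, the set $V(H)$ cannot be partitioned into $a$ cliques and $r-a$ independent sets (which may be empty). For fixed $H$ the next theorem is due to Pr\"omel and Steger~\cite{PS3}; see also~\cite{Al,BT}, and see~\cite{BN} for blow-ups of a fixed graph.

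\begin{theorem}\label{thm:induced}
Let $H=H(n)$ be any graph with $2\le v(H)\le2\log_2n-(\log n)^{4/5}$, and let $r$ be its colouring number. Then the number of graphs on $n$ vertices with no induced copy of $H$ is
\[
2^{t_r(n)+o(n^2/r)}.
\]
\end{theorem}

If $v(H)\ge2\log_2n+2$ then almost every graph has no induced copy of $H$, so this range is asymptotically optimal for every $H$.

The proofs have three ingredients. The first replaces the method of hypergraph containers~\cite{BMS,ST}, which was used in~\cite{BBCLMS,BS,MNS}. Container lemmas with a much milder dependence on the uniformity are now available~\cite{CC,CS}, but we cannot afford to lose even a constant factor in the edge density. We instead reveal the edges that meet a small random set of vertices, an idea of Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS} that was developed in~\cite{KS}. From the resulting conditional probabilities we build a random subcube whose expected dimension is almost the entropy of the family being counted. The simplest consequence of this construction reduces counting to an extremal problem, for every graph or hypergraph that is not too dense. The $k$-density $m_k(H)$ is defined as above, with $k$ in place of $2$.

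\begin{theorem}\label{thm:transfer}
For each $k\ge2$ there exists $C>0$ such that the following holds. Let $H$ be a $k$-uniform hypergraph with at least one edge, and let $N\ge v(H)$. If
\[
m_k(H)\,\le\,\log_2n-C\sqrt{\log N\log n},
\]
then the number $f$ of $H$-free $k$-uniform hypergraphs on $n$ vertices satisfies
\[
\ex(n,H)\,\le\,\log_2f\,\le\,\bigg(\frac{\ex(N,H)}{\binom Nk}+\frac1N\bigg)\binom nk.
\]
\end{theorem}

This is a uniform version of a theorem of Nagle, R\"odl and Schacht~\cite{NRS}, who proved that $\log_2f=\ex(n,H)+o(n^k)$ for fixed $H$.

The second ingredient is a stability theorem for large $H$ and unbounded $r$, which we prove in Section~\ref{sec:stability}. The third is a direct count of the $H$-free graphs that are close to being $r$-partite, along the lines of~\cite{BBCLMS,BS,PS}. We develop the entropy argument in Section~\ref{sec:entropy}, and deduce Theorem~\ref{thm:count} in Section~\ref{sec:approx}. Sections~\ref{sec:properties} and~\ref{sec:proof} complete the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:induced} contains the proof of Theorem~\ref{thm:induced}.

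\section{A robust Erd\H{o}s--Simonovits stability theorem}\label{sec:stability}

In this section we show that a graph with nearly $t_r(n)$ edges that is far from being $r$-partite contains large $(r+1)$-chromatic graphs in two robust senses. The first is a vertex version of the spread measures of~\cite{FKNP}. The second is familiar from work on dependent random choice~\cite{AKS,KoS,Lee}.

\begin{defn}[Spread sets and frames]
A random subset $X$ of an $n$-element set is \emph{$N$-spread} if $\PP(S\subset X)\le(N/n)^{|S|}$ for every set $S$. Sets $A_1,\dots,A_q$ of vertices of a graph form a \emph{$(d,u)$-frame} if, for each $i$, every set of at most $d$ vertices of $\bigcup_{j\ne i}A_j$ has at least $u$ common neighbours in $A_i$.
\end{defn}

\begin{theorem}\label{thm:stab}
There exists a constant $C_1\ge20$ such that the following holds. Let $r,s\in\N$ and $0<\eps\le1/(r+1)$, let $n\ge N=\eps^{-C_1s}$, and set $\lambda=\sqrt{\log N\log n}$. Let $G$ be a graph on $n$ vertices that is $\eps n^2$-far from being $r$-partite and satisfies
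\[
e(G)\,\ge\,\Big(1-\frac1r\Big)\frac{n^2}2-\frac{\eps^2n^2}{1600r}.
\]
Then
\begin{enumerate}
\item[$(a)$] there is a random copy of $K_{r+1}(s)$ in $G$ whose vertex set is $N$-spread;
\item[$(b)$] $G$ contains an $(s,e^{-\lambda}n)$-frame with $r+1$ sets.
\end{enumerate}
\end{theorem}

Complete multipartite subgraphs of logarithmic size were found in~\cite{BE,CSz}, and a corresponding stability theorem was proved by Nikiforov~\cite{Nik}. For our purposes it is essential that $C_1$ does not depend on $r$.

Given $\bt=(t_1,\dots,t_q)$, a \emph{$\bt$-tuple} is a sequence $T=(T_1,\dots,T_q)$ with $T_i\in V(G)^{t_i}$. It is \emph{complete} if entries of different $T_i$ are always adjacent, and $Z(\bt)$ denotes the proportion of $\bt$-tuples that are complete. Let $T_{-i}$ be obtained from $T$ by omitting $T_i$, and let $A_i$ be the set of vertices adjacent to every entry of $T_{-i}$. If $T$ is a uniformly random complete tuple then, conditionally on $T_{-i}$, the entries of $T_i$ are independent and uniform in $A_i$. We write $\mu$ for the uniform measure on $V(G)$.

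\begin{lemma}\label{lem:key}
Let $r,t\in\N$ and $0<\sigma\le1/3r^2$. Let $G$ be a graph on $n$ vertices with minimum degree at least $(1-1/r-\sigma)n$ that is $50r\sigma n^2$-far from being $r$-partite. Then there exists $\bt\in\N^{r+1}$ with $Z(\bt)>0$ and all $t_i\ge2t$, such that
\begin{equation}\label{eq:ratio}
Z(\bt-\ba)\,\le\,B^{a_1+\dots+a_{r+1}}Z(\bt)
\end{equation}
for every $\ba\in\{0,\dots,t\}^{r+1}$, where $B=\sigma^{-O(t)}$ with an absolute implied constant.
\end{lemma}

\begin{proof}
Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} proved that a $K_{r+1}$-free graph with minimum degree greater than $\big(1-\frac3{3r-1}\big)n$ is $r$-partite. Hence $G$ contains $K_{r+1}$. Set $\tau=300t$ and $\Lambda=25\tau^2\log(1/\sigma)$, and choose $\bt\in[\tau]^{r+1}$ to maximize
\[
Z(\bt)\prod_{i=1}^{r+1}t_i^{\Lambda}.
\]
Then $Z(\bt)>0$. If every $t_i$ is at least $2t$, then $t_i/(t_i-a_i)\le e^{a_i/t}$, so~\eqref{eq:ratio} holds with $B=e^{\Lambda/t}$. Suppose therefore that $t_{r+1}<2t=\tau/150$. We will find an $r$-partition with too few interior edges.

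Let $T$ be a uniformly random complete $(t_1,\dots,t_r)$-tuple. For a vertex $x$ and $i\in[r]$, let $f_i(x)$ be the proportion of the entries of $T_i$ that are not adjacent to $x$. Call a pair $(x,y)$ \emph{$j$-good} if
\[
f_i(x)+f_i(y)\le\frac34\ \text{ for all }i\ne j,\qquad\text{and}\qquad\sum_{i\ne j}\big(f_i(x)+f_i(y)\big)\le2.
\]
Fix $j\in[r]$, and set $\nu=\frac12\mu+\frac12\mu(\,\cdot\mid A_j)$. We claim that if, given $T$, the vertices $x\sim\mu$ and $y\sim\nu$ are independent, then
\begin{equation}\label{eq:claim}
\PP\big(xy\in E(G)\text{ and $(x,y)$ is $j$-good}\big)<\sigma.
\end{equation}

Suppose not. The \emph{type} of a vertex is the set of positions in $T_{-j}$ whose entries are not adjacent to it. Whether a pair is $j$-good depends only on the types of its vertices. These types have size at most $2\tau$, so at most $D=(er)^{2\tau}\le\sigma^{-2\tau}$ of them occur. Given $T$ and a $j$-good pair of types $(R,R')$, let $a$ be the probability that $x$ has type $R$, let $b$ be the probability that $y$ has type $R'$, and let $c$ be the probability that both events occur and $xy\in E(G)$. Set $\eta=\sigma/4D^2$. The triples $(T,R,R')$ with $c<\eta$ or $c<\sigma ab/4$ contribute at most $\sigma/2$ to~\eqref{eq:claim}. Hence there is a fixed $j$-good pair $(R,R')$ such that, with probability at least $\eta$ over $T$, we have $c\ge\eta$ and $c\ge\sigma ab/4$.

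For such a $T$, sample $\tau$ vertices from $\mu$ and $t_j$ vertices from $\nu$. By two applications of Jensen's inequality, they have types $R$ and $R'$ respectively and span a complete bipartite graph with probability at least
\[
a^\tau b^{t_j}(c/ab)^{\tau t_j}\,\ge\,\eta^{2\tau}(\sigma/4)^{\tau^2}.
\]
When they do, delete the positions $R\cup R'$ from $T_{-j}$ and use the two samples as parts $r+1$ and $j$. This gives a complete $\bt'$-tuple, where $\bt'$ depends only on $R$ and $R'$. The law of $T_{-j}$ has density $\mu(A_j)^{t_j}/Z(t_1,\dots,t_r)$ on complete tuples, and $\mu(A_j)\nu\le\mu$. Since $\eta\ge\sigma^{7\tau}$, it follows that
\[
Z(\bt')\,\ge\,Z(t_1,\dots,t_r)\,\eta^{2\tau+1}(\sigma/4)^{\tau^2}\,\ge\,\sigma^{24\tau^2}Z(\bt)\,>\,e^{-\Lambda}Z(\bt).
\]
On the other hand, $1-z\ge e^{-2z}$ for $0\le z\le3/4$, so $\prod t_i'\ge150e^{-4}\prod t_i>e\prod t_i$. This contradicts the choice of $\bt$, and proves~\eqref{eq:claim}.

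Now let $x\sim\mu$, and set $f=\sum_if_i(x)$ and $g=\max_if_i(x)$. Partition $V(G)$ by placing each vertex in a part $V_j$ for which $f_j$ is largest. If $f\le3/2$ and $x\in V_j$, then $(x,y)$ is $j$-good for every $y\in A_j$. Moreover, given $x$ and $T_{-j}$, the mean of $1-f_j(x)$ is the probability that a random vertex of $A_j$ is adjacent to $x$. Applying~\eqref{eq:claim} and summing over $j$, we obtain
\[
\E\big[(1-g)\one(f\le3/2)\big]\le2r\sigma.
\]
In particular $\E(1-f)_+\le2r\sigma$. The minimum degree condition gives $\E f\le1+r\sigma$, and so $\E(f-1)_+\le3r\sigma$. By Markov's inequality, we have $f\le9/8$ and $g\ge3/4$, and hence $f-g\le3/8$, except with probability $32r\sigma$.

Any two vertices of $V_j$ with $f-g\le3/8$ form a $j$-good pair. Using~\eqref{eq:claim} once more, two independent uniform vertices therefore form an interior edge with probability at most $64r\sigma+2r\sigma$. Thus some $T$ gives a partition with at most $33r\sigma n^2$ interior edges, which is a contradiction.
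\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The implied constants below are absolute and do not depend on $C_1$. We first find a set $U$ with $|U|\ge\eps^{O(1)}n$ such that $G[U]$ satisfies the conditions of Lemma~\ref{lem:key} for some $\sigma\ge\eps^{O(1)}$. Set $\rho=\eps/400r$ and $\delta=\rho\eps/4$, and write $\exc(U)=e(U)-(1-1/r)|U|^2/2$, so that $\exc(V(G))\ge-\delta n^2$.

Choose $U$ to maximize $\exc(U)+\rho n|U|$. Comparing $U$ with its subsets of size $|U|-1$, we see that $G[U]$ has minimum degree at least $(1-1/r)|U|-\rho n-1$. If $|U|\ge(1-\eps/2)n$, then $G[U]$ is $(\eps n^2/2)$-far from being $r$-partite, and we may take $\sigma=2\rho$. Otherwise $\exc(U)\ge(\rho\eps/2-\delta)n^2=\delta n^2$, and we replace $U$ by a set that maximizes $\exc(U)$. Then $|U|\ge\sqrt\delta n$, and $G[U]$ has minimum degree at least $(1-1/r)|U|-1$ and is $\delta n^2$-far from being $r$-partite. In this case we may take $\sigma=\delta/50r$.

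Apply Lemma~\ref{lem:key} to $G[U]$, with a value of $t$ to be specified. Let $T$ be a uniformly random complete $\bt$-tuple in $G[U]$, and note that $B=\eps^{-O(t)}$.

For $(a)$, take $t=s$ and keep the first $s$ entries of each $T_i$. By~\eqref{eq:ratio}, any $q$ of these entries take prescribed values with probability at most $(B/|U|)^q$. Two of them therefore coincide with probability at most $\big((r+1)sB\big)^2/|U|\le1/2$. Conditioning on their being distinct gives a copy of $K_{r+1}(s)$ whose vertex set is $\big(2(r+1)sBn/|U|\big)$-spread, and this quantity is $\eps^{-O(s)}$.

For $(b)$, set $\lambda_0=\sqrt{s\log(1/\eps)\log n}$ and $t=\lceil2s\log n/\lambda_0\rceil$, so that $B=e^{O(\lambda_0)}$. By~\eqref{eq:ratio} we have $\E\big[|U|/|A_i|\big]\le B$. Hence, with probability at least $2/3$, we have $|A_i|\ge|U|/(3(r+1)B)$ for every $i$. Next, given $T_{-i}$, consider a set $S$ of at most $s$ vertices with fewer than $e^{-\lambda_0}|A_i|$ common neighbours in $A_i$. The probability that $S$ is joined to every entry of $T_i$ is at most $e^{-\lambda_0t_i}\le n^{-4s}$. So with probability at least $2/3$ this happens for no $i$ and $S$. Since every vertex of $\bigcup_{j\ne i}A_j$ is joined to every entry of $T_i$, some choice of $T$ makes $A_1,\dots,A_{r+1}$ an $(s,e^{-O(\lambda_0)}n)$-frame. As $\lambda=\sqrt{C_1}\lambda_0$, the theorem follows.
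\end{proof}

\section{Entropy and templates}\label{sec:entropy}

Fix $k\ge2$. We view a $k$-uniform hypergraph (or \emph{$k$-graph}) on $[n]$ as a function $\binom{[n]}k\to\{0,1\}$, and we write $\Ent$ for entropy, measured in bits. The following definitions let us treat subgraphs and induced subgraphs together.

\begin{defn}[Patterns and templates]
A \emph{pattern} $P$ is a vertex set $V(P)$ together with a non-empty collection of \emph{specified} $k$-subsets, each labelled $0$ or $1$. Let $e(S)$ be the number of specified subsets of $S$, and let $m_k(P)$ be the least $m\ge0$ such that $e(S)\le1+m(|S|-k)$ whenever $|S|\ge k$. We identify a $k$-graph with the pattern that specifies only its edges, with label $1$.

A \emph{template} is a function $\Theta\colon\binom{[n]}k\to\{0,1,*\}$. Its \emph{dimension} is the number of $k$-sets with value $*$, and $G(\Theta)$ is the $k$-graph of sets with non-zero value.

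A \emph{placement} of $P$ is an injection $\phi\colon V(P)\to[n]$. It is \emph{realized} by a $k$-graph $F$ if $F(\phi(e))$ is the label of $e$ for every specified $e$. It is \emph{allowed} by $\Theta$ if $\Theta(\phi(e))$ is always either that label or $*$.
\end{defn}

\begin{defn}[Robust families]
Let $\lambda=\sqrt{\log N\log n}$. A family $\A$ of placements of $P$ is \emph{$N$-robust} in $\Theta$ if one of the following holds:
\begin{enumerate}
\item[(R1)] some random member of $\A$ is always allowed by $\Theta$ and has $N$-spread image;
\item[(R2)] $k=2$, the pattern $P$ is a $d$-degenerate graph with $1\le d\le\lambda$, and there are a proper colouring of $P$ and a $(d,e^{-\lambda}n)$-frame $(A_i)$ in $G(\Theta)$ such that $\A$ contains every placement that maps each colour class $i$ into $A_i$.
\end{enumerate}
\end{defn}

The main result of this section is the following theorem.

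\begin{theorem}\label{thm:template}
There exists $C_2=C_2(k)$ such that the following holds. Let $N\ge8$, and let $P$ be a pattern with
\begin{equation}\label{eq:pattern}
m_k(P)+\log_2v(P)\,\le\,\log_2n-C_2\sqrt{\log N\log n}.
\end{equation}
Let $\A$ be a family of placements of $P$, and let $\Gamma$ be a random $k$-graph on $[n]$ that never realizes a member of $\A$. Then there is a random template $\Theta$ such that:
\begin{enumerate}
\item[$(a)$] $\E\dim\Theta\ge\Ent(\Gamma)-n^k/N$;
\item[$(b)$] $\A$ is $N$-robust in $\Theta$ with probability at most $1/N$;
\item[$(c)$] if $\Gamma$ always contains at least $a$ members of a family of $k$-sets, then $G(\Theta)$ contains fewer than $a/2$ of them with probability at most $e^{-a/8}$;
\item[$(d)$] a $k$-set that is never in $\Gamma$ is never in $G(\Theta)$.
\end{enumerate}
\end{theorem}

We begin with the conditioning step. For $Q\subset[n]$, let $\Gamma_Q$ be the restriction of $\Gamma$ to the $k$-sets that meet $Q$. Given integers $0\le j<L$, give the vertices independent uniform labels from $[L]$, independently of $\Gamma$. Let $Q=Q_j$ be the set of vertices with label at most $j$, and let $M$ be the set with label $j+1$. Define
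\[
W_e=\PP\big(\Gamma(e)=1\mid Q,\Gamma_Q\big),
\]
and let $\Gamma^*$ contain each $k$-set $e$ independently with probability $W_e$. Finally, let $Y$ be the least number of values of $\Gamma^*[M]$ that must be changed to obtain $F[M]$ for some $F$ in the support of $\Gamma$.

The next lemma combines the argument of~\cite{KMPS,KS} with the link between relative entropy and Hamming distance that was found by Marton~\cite{Mar}.

\begin{lemma}\label{lem:pin}
For all integers $1\le J\le L$ there exists $0\le j<J$ such that
\[
\E\sum_eh(W_e)\ge\Ent(\Gamma)-\frac{Jn^k}L\qquad\text{and}\qquad\E Y\le\frac{(n/L)^k}{\sqrt J}.
\]
\end{lemma}

\begin{proof}
The first inequality holds for every $j<J$ by the subadditivity of entropy, since on average at most $Jn^k/L$ of the $k$-sets meet $Q$.

Condition on $Q$, $M$ and $\Gamma_Q$. Let $D$ be the relative entropy of the law of $\Gamma[M]$ with respect to that of $\Gamma^*[M]$; this is the sum of the entropies of the coordinates of $\Gamma[M]$, minus their joint entropy. By Jensen's inequality, $Y=0$ with probability at least $2^{-D}$. The variable $Y$ is a $1$-Lipschitz function of $b=\binom{|M|}k$ independent bits. If $y$ is its conditional mean, then the bounded differences inequality~\cite{McD} gives $\PP(Y=0)\le e^{-2y^2/b}$. Hence $y\le\sqrt{bD}$, and by the Cauchy--Schwarz inequality $\E Y\le\sqrt{(n/L)^k\,\E D}$.

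It remains to bound $\E D$. For a $k$-set $e$, let $g_j(e)\in[0,1]$ be the average, over the labels, of $\Ent\big(\Gamma(e)\mid\Gamma_{Q_j\setminus e}\big)$. If $e\subset M$, then every other $k$-subset of $M$ meets $Q_{j+1}\setminus e$. Thus, for fixed labels, the chain rule gives
\[
\Ent\big(\Gamma[M]\mid\Gamma_Q\big)\,\ge\,\sum_{e\subset M}\Ent\big(\Gamma(e)\mid\Gamma_{Q_{j+1}\setminus e}\big).
\]
The event $e\subset M$ has probability $L^{-k}$ and is independent of the labels outside $e$. Therefore
\[
\E D\,\le\,L^{-k}\sum_e\big(g_j(e)-g_{j+1}(e)\big).
\]
The right-hand side telescopes when summed over $j$, so it is at most $(n/L)^k/J$ for some $j<J$.
\end{proof}

Given $W$, we define the template by making the following choices independently of each other, and of $M$ and $\Gamma^*$. Set $\Theta(e)=*$ with probability $h(W_e)$; otherwise set $\Theta(e)=1$ if $W_e>1/2$, and $\Theta(e)=0$ if not. The point of this choice is that anything which $\Theta$ is likely to allow is realized by $\Gamma^*$ almost as often as by a uniformly random $k$-graph.

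\begin{lemma}\label{lem:compare}
Given $W$, a $k$-set $e$ and $b\in\{0,1\}$, set $p=\PP(\Gamma^*(e)=b)$ and $w=\PP(\Theta(e)\in\{b,*\})$. Then $w\ge p$, and for every $0<\gamma\le1$ we have
\[
p\,\ge\,2^{-1-\gamma}w^{3/\gamma}.
\]
\end{lemma}

\begin{proof}
If $p\ge1/2$ then $w=1$, and both claims are clear. Otherwise $w=h(p)\ge p$. Set $z=1-2p$. The standard bound $h(p)\le2\sqrt{p(1-p)}$ gives $w^2\le1-z^2$. Since $z\le\gamma/2+z^2/2\gamma$, we have
\[
2p\,\ge\,(1-z^2)e^{-z}\,\ge\,e^{-\gamma/2}(1-z^2)^{1+1/2\gamma}\,\ge\,2^{-\gamma}w^{3/\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Set $\lambda=\sqrt{\log N\log n}$ and $\gamma=\lambda/\log n$. By~\eqref{eq:pattern} we have $n\ge2^{C_2\lambda}$, so $\gamma\le1$ and $8\le N=e^{\gamma\lambda}\le e^\lambda$. Apply Lemma~\ref{lem:pin} with $J=\lceil e^{50k\lambda}\rceil$ and $L=J\lceil e^{5\lambda}\rceil$, and define $\Theta$ as above. Parts $(a)$ and $(d)$ are immediate. Part $(c)$ follows from Chernoff's inequality, since $e\in G(\Theta)$ with conditional probability at least $W_e$.

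For $S\subset V(P)$ and an injection $\psi\colon S\to[n]$, let $w(\psi)$ be the probability, given $W$, that $\Theta$ allows $\psi$ as a placement of the pattern induced on $S$. Call $\psi$ \emph{rare} if $w(\psi)<N^{-5|S|}$. When $k=2$, write $w_{xy}$ for the probability, given $W$, that $xy\in G(\Theta)$. We claim that each of the following statements fails with probability at most $N^{-2}$:
\begin{enumerate}
\item[(i)] $|Q|\le e^{-3\lambda}n$;
\item[(ii)] $\E[Y\mid Q,\Gamma_Q]\le e^{-24k\lambda}(n/L)^k$;
\item[(iii)] if $v(P)\le N$, then the sum of $(N/n)^{|S|}$ over all rare allowed injections $\psi\colon S\to[n]$ is at most $1/4$;
\item[(iv)] if $k=2$, then every set $S$ of at most $\lambda$ vertices has at most $e^{-\lambda}n/2$ common neighbours $x$ in $G(\Theta)$ with $\prod_{y\in S}w_{xy}<e^{-\lambda}/4$.
\end{enumerate}
For (i) and (ii) this is Markov's inequality. The same is true of (iii), since the sum has expectation at most $\sum_{i\ge1}N^i\cdot N^i\cdot N^{-5i}\le2N^{-3}$. For (iv), the number of such $x$ is dominated by a binomial variable with mean $e^{-\lambda}n/4$, so we may use Chernoff's inequality and a union bound.

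Fix $Q$, $\Gamma_Q$ and $\Theta$ such that (i)--(iv) hold. The remaining randomness is in $\Gamma^*$ and $M$. These are independent, and $M$ contains each vertex outside $Q$ independently with probability at least $1/L$. To prove $(b)$, we suppose that $\A$ is $N$-robust and show that
\begin{equation}\label{eq:goal}
\E Y\,\ge\,e^{-19k\lambda}(n/L)^k,
\end{equation}
which contradicts (ii).

\smallskip
\noindent\textbf{Case 1:} (R1) holds.
\smallskip

Note that $v(P)\le N$, because an $N$-spread set has expected size at most $N$. By (i) and (iii), with probability at least $1/2$ the random placement avoids $Q$ and has no rare restriction. Let $\nu$ be its law conditioned on this event, so that the image is now $2N$-spread. By Lemma~\ref{lem:compare}, if $\nu(\phi)>0$ then $\Gamma^*$ realizes the restriction of $\phi$ to $S$ with probability at least $2^{-(1+\gamma)e(S)}e^{-15\lambda|S|}$.

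Let $E_\phi$ be the event that $\phi$ maps into $M$ and is realized by $\Gamma^*$, and set $x_\phi=\nu(\phi)\one(E_\phi)/\PP(E_\phi)$. Write $\phi\sim\phi'$ if some $k$-set is the image of a specified set under both placements. As in Bollob\'as's argument~\cite{Bol}, we bound $Y$ from below by the size of a largest family of realized placements in $M$, no two of which are related. By the Motzkin--Straus theorem~\cite{MS}, it follows that
\[
\Big(\sum_\phi x_\phi\Big)^2\,\le\,Y\sum_{\phi\sim\phi'}x_\phi x_{\phi'}.
\]
Since $\E\sum x_\phi=1$, the Cauchy--Schwarz inequality gives $\E Y\ge1/\Delta$, where
\[
\Delta=\sum_{\phi\sim\phi'}\nu(\phi)\nu(\phi')\frac{\PP(E_\phi\cap E_{\phi'})}{\PP(E_\phi)\PP(E_{\phi'})}.
\]
Given $\phi$, we sum over the set $S\subset V(P)$ that $\phi$ maps into the image of $\phi'$. Writing $m=m_k(P)$ and $\theta=e^{18\lambda}L/n$, we obtain
\[
\Delta\,\le\,\sum_{i\ge k}N^i\Big(\frac{2N}n\Big)^iL^ie^{15\lambda i}\,2^{(1+\gamma)(1+m(i-k))}\,\le\,4\theta^k\sum_{i\ge0}\big(\theta\,2^{(1+\gamma)m}\big)^i.
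\]
By~\eqref{eq:pattern} we have $2^m\le2^{-C_2\lambda}n$ and $2^{\gamma m}\le e^\lambda$, so $\theta\,2^{(1+\gamma)m}\le1/2$ if $C_2$ is large. Hence $\Delta\le8\theta^k$, and~\eqref{eq:goal} follows.

\smallskip
\noindent\textbf{Case 2:} (R2) holds.
\smallskip

Let $i$ be a colour used on $P$, and let $S\subset\bigcup_{j\ne i}A_j$ have size at most $d$. By (i) and (iv), at least $e^{-\lambda}n/4$ vertices $x\in A_i\setminus(Q\cup S)$ satisfy $\prod_{y\in S}w_{xy}\ge e^{-2\lambda}$. By Lemma~\ref{lem:compare}, applied with $1$ in place of $\gamma$, each of these vertices is joined to $S$ in $\Gamma^*$ with probability at least $4^{-d}e^{-6\lambda}\ge e^{-8\lambda}$.

Set $u=e^{-10\lambda}n/L$, and note that $u\ge\max\{\sqrt n,2v(P)\}$ by~\eqref{eq:pattern}. The expected number of common neighbours of $S$ in $A_i\cap M$ is at least $2u$. By Chernoff's inequality and a union bound, with probability at least $1/2$ every such $S$ has at least $u$ of them.

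Suppose that this occurs, and change fewer than $u^2/32d$ values of $\Gamma^*[M]$. Discard the vertices that lie in at least $u/4d$ changed pairs; there are fewer than $u/4$ of these. Every set $S$ as above that consists of remaining vertices of $M$ still has at least $u/2\ge v(P)$ remaining common neighbours in $A_i\cap M$. We can therefore embed $P$ greedily, in a degeneracy order, with each class $i$ in $A_i\cap M$. This realizes a member of $\A$, and so $Y\ge u^2/32d$. Hence $\E Y\ge u^2/64d\ge e^{-23\lambda}(n/L)^2$, which implies~\eqref{eq:goal}.
\end{proof}

Theorem~\ref{thm:transfer} is the special case of the following corollary in which $P$ is a $k$-graph; its lower bound comes from the subgraphs of an extremal example.

\begin{cor}\label{cor:transfer}
There exists $C_3=C_3(k)$ such that the following holds. Let $P$ be a pattern, let $N\ge v(P)$ be an integer, and suppose that $m_k(P)\le\log_2n-C_3\sqrt{\log N\log n}$. Suppose also that every template on $[N]$ of dimension greater than $\pi\binom Nk$ allows a placement of $P$, where $\pi\ge0$. Then at most $2^{(\pi+1/N)\binom nk}$ $k$-graphs on $[n]$ realize no placement of $P$.
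\end{cor}

\begin{proof}
Let $\Gamma$ be uniform on these $k$-graphs, and apply Theorem~\ref{thm:template} to the family of all placements, with $N'=4k^kN^2$ in place of $N$. Suppose that $\dim\Theta\ge(\pi+1/2N)\binom nk$. Then a uniformly random $N$-set contains an allowed placement with probability at least $1/2N$. Conditioning on this event gives a random placement with $2N^2$-spread image, so (R1) holds. By parts $(a)$ and $(b)$, it follows that
\[
\Ent(\Gamma)\,\le\,\Big(\pi+\frac1{2N}+\frac{1+k^k}{N'}\Big)\binom nk\,\le\,\Big(\pi+\frac1N\Big)\binom nk.\qedhere
\]
\end{proof}

\section{An approximate structural result}\label{sec:approx}

From now on $k=2$. Observe that~\eqref{eq:eps} implies $\log n\ge(C\log2)^2s(H)\log(1/\eps)$. By taking $C$ large, we may therefore assume that $n$ exceeds any fixed power of $\eps^{-s(H)}$, and hence of $r$. We will also use the following two standard bounds. First, $t_r(n)\ge(1-1/r)n^2/2-r/8$. Second, for $\delta\le1/2$, a set of size $q$ has at most $2^{h(\delta)q}\le2^{2\sqrt\delta q}$ subsets of size at most $\delta q$.

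\begin{theorem}\label{thm:far}
Under the assumptions of Theorem~\ref{thm:count}, at most $2^{t_r(n)-2^{-14}\eps^3n^2}$ $H$-free graphs on $n$ vertices are $\eps n^2$-far from being $r$-partite.
\end{theorem}

\begin{proof}
We may assume that such graphs exist; let $\Gamma$ be a uniformly random one. Set $s=s(H)$, $N=(\eps/2)^{-C_1s}$ and $\delta=\eps^2/6400r$, and apply Theorem~\ref{thm:template} to the family $\A$ of all placements of $H$. By part $(c)$, the graph $G(\Theta)$ is $(\eps n^2/2)$-far from being $r$-partite except with probability $r^ne^{-\eps n^2/8}\le1/N$.

Suppose that $G(\Theta)$ is this far from being $r$-partite and has at least $(1-1/r)n^2/2-\delta n^2$ edges. Then Theorem~\ref{thm:stab} applies, with $\eps/2$ in place of $\eps$. If $s=\alpha(H)$, then $H\subset K_{r+1}(s)$, and conclusion $(a)$ gives (R1). If $s=d(H)$, then conclusion $(b)$ gives (R2). In either case $\A$ is $N$-robust, which happens with probability at most $1/N$. Since $\dim\Theta\le e(G(\Theta))$, we deduce that
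\[
\Ent(\Gamma)\,\le\,\Big(1-\frac1r\Big)\frac{n^2}2-\delta n^2+\frac{3n^2}N.
\]
As $\delta\ge\eps^3/6400$ and $N\ge2^{20}\eps^{-3}$, this is at most $t_r(n)-2^{-14}\eps^3n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Every subgraph of the Tur\'an graph is $H$-free, which gives the lower bound. After increasing $C$, we may apply Theorem~\ref{thm:far} with $\eps^2/16$ in place of $\eps$. It shows that at most $e^{-\sqrt n}2^{t_r(n)}$ $H$-free graphs are $(\eps^2n^2/16)$-far from being $r$-partite. The number of graphs that are $(\eps^2n^2/16)$-close is at most $r^n2^{t_r(n)+\eps n^2/2}$, and the theorem follows.
\end{proof}

\section{Some properties of a typical $H$-free graph}\label{sec:properties}

In this section and the next, $H$ is as in Theorem~\ref{thm:main}. Fix an edge $ab$ and a proper colouring of $H-ab$ with colours $1,\dots,r$, in which $a$ and $b$ have colour $1$. Set
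\[
\beta=10^{-6}r^{-6},\qquad u=\lceil\beta n\rceil\qquad\text{and}\qquad\eps=\beta^4/400.
\]
Since $\log(1/\eps)=O(\log r)$, Theorem~\ref{thm:far} applies with this value of $\eps$, provided that the constant in~\eqref{eq:main} is large enough.

\begin{defn}[Optimal, balanced and rich partitions]
Let $\Pi=(V_1,\dots,V_r)$ be a partition of the vertex set of a graph $G$, and let $e(\Pi)$ be the number of pairs with ends in different parts. We call $\Pi$ \emph{optimal} if no $r$-partition has fewer interior edges, and \emph{balanced} if every part has size at least $n/2r$. We call it \emph{rich} if, for all $u$-sets $U_1,\dots,U_r$ lying in distinct parts (in any order), $G$ contains a copy of $H-a$ with each colour class $i$ in $U_i$.
\end{defn}

Richness will follow from a second application of the results above, this time with $r-1$ in place of $r$.

\begin{lemma}\label{lem:rich}
Let $U_1,\dots,U_r$ be disjoint $u$-sets. At most $2^{\binom r2u^2-u^2/5}$ of the $r$-partite graphs with these parts contain no copy of $H-a$ with each colour class $i$ in $U_i$.
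\end{lemma}

\begin{proof}
Let $\Gamma$ be uniform on these graphs, and let $\A$ be the family of placements of $H-a$ that respect the colours. Set $s=s(H)$ and $N=(4r^2)^{C_1s}$. There are $n'=ru$ vertices and $\log n'\ge\log n-O(\log r)$, so Theorem~\ref{thm:template} applies. By part $(d)$, each $U_i$ is independent in $G(\Theta)$.

Suppose that $G(\Theta)$ has at least $\binom r2u^2-u^2/4$ edges. This exceeds $\big(1-\frac1{r-1}\big)n'^2/2$ by at least $u^2/4=n'^2/4r^2$. Hence Theorem~\ref{thm:stab} applies with $r-1$ and $1/4r^2$ in place of $r$ and $\eps$. We claim that $\A$ is $N$-robust.

If $s=\alpha(H)$, note that every copy of $K_r(s)$ in $G(\Theta)$ has one class in each $U_i$. It therefore contains a member of $\A$, and (R1) holds. If $s=d(H)$, then $s\ge r$, and we obtain a frame $A_1,\dots,A_r$. Given $x,x'\in A_i$, we can greedily find a copy of $K_{r-1}$ in their common neighbourhood with one vertex in each of the other sets. It follows that each $A_i$ lies in a single part, and that these parts are distinct. After relabelling we have $A_i\subset U_i$, and (R2) holds.

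Thus $\Ent(\Gamma)\le\binom r2u^2-u^2/4+2n'^2/N\le\binom r2u^2-u^2/5$, as required.
\end{proof}

\begin{lemma}\label{lem:typical}
All but at most $2^{t_r(n)-2^{-15}\eps^3n^2}$ of the $H$-free graphs on $n$ vertices have an optimal partition that is balanced and rich.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:far}, it suffices to consider graphs with an optimal partition $\Pi$ that has fewer than $\eps n^2$ interior edges. There are at most $r^n$ choices for $\Pi$, and at most $2^{2\sqrt\eps n^2}=2^{\beta^2n^2/10}$ choices for the interior edges. If $\Pi$ is not balanced, then $e(\Pi)\le(1-1/r)n^2/2-n^2/8r^2$. If $\Pi$ is not rich, then Lemma~\ref{lem:rich} leaves at most $(r+1)^n2^{t_r(n)-u^2/5}$ choices for the edges between parts. Together these two cases account for at most $2^{t_r(n)-\beta^2n^2/20}$ graphs.
\end{proof}

Our last property is where we use the critical edge.

\begin{lemma}\label{lem:interior}
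Let $G$ be $H$-free, and let $\Pi$ be optimal, balanced and rich. Then
\begin{enumerate}
\item[$(a)$] every vertex has fewer than $u$ neighbours in its own part;
\item[$(b)$] for every edge $xy$ inside a part $V_i$, there exists $j\ne i$ such that $x$ and $y$ have fewer than $u$ common neighbours in $V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a)$ fails at a vertex $x$, then by optimality $x$ has at least $u$ neighbours in every part. Its neighbourhood then contains $H-a$, so $G$ contains $H$.

If $(b)$ fails, choose a $u$-set $U_1\subset V_i\setminus\{x,y\}$, and $u$-sets $U_2,\dots,U_r$ of common neighbours of $x$ and $y$ in the other parts. These contain a copy of $H-\{a,b\}$ that respects the colours. No other vertex of colour $1$ is adjacent in $H$ to $a$ or $b$, so mapping $a$ to $x$ and $b$ to $y$ completes a copy of $H$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

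We now fix a partition and compare the graphs described by Lemma~\ref{lem:interior} with the graphs that have no interior edge.

\begin{prop}\label{prop:count}
Let $\Pi$ be a balanced partition of $[n]$. At most $e^{-n/100r^3}2^{e(\Pi)}$ graphs have at least one interior edge and satisfy conclusions $(a)$ and $(b)$ of Lemma~\ref{lem:interior}.
\end{prop}

\begin{proof}
Suppose that a largest matching among the interior edges has size $\ell\ge1$. Its vertices cover all of the interior edges. So by $(a)$ there are at most $\big(n2^{2\sqrt\beta n}\big)^{2\ell}$ choices for the interior edges and the matching. There are at most $r^\ell$ ways of assigning to each matching edge an index $j$ as in $(b)$, and some pair $(i,j)$ is then used by at least $\ell/r^2$ of these edges.

Now choose the edges between parts uniformly at random. For each of these matching edges, the number of common neighbours in $V_j$ is binomial with mean at least $n/8r$. It is therefore less than $u$ with probability at most $e^{-n/64r}$. These events depend on disjoint sets of pairs, so they are independent. Since $\sqrt\beta=10^{-3}r^{-3}$, the number of graphs in question is at most
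\[
2^{e(\Pi)}\sum_{\ell\ge1}\Big(rn^2\,2^{4\sqrt\beta n}e^{-n/64r^3}\Big)^\ell\,\le\,e^{-n/100r^3}2^{e(\Pi)}.\qedhere
\]
\end{proof}

To sum over $\Pi$, we need the standard fact that a typical $r$-partite graph has only one $r$-partition. We include a proof, since $r$ may be as large as $(2-o(1))\log_2n$.

\begin{lemma}\label{lem:unique}
If $c_r(n)$ is the number of $r$-partite graphs on $[n]$, then
\[
\sum_{\Pi\text{ balanced}}2^{e(\Pi)}\,\le\,2\cdot r!\cdot c_r(n).
\]
\end{lemma}

\begin{proof}
Fix a balanced $\Pi$, and choose the edges between parts uniformly at random. With probability at least $1/2$, any two sets of at least $\sqrt n$ vertices in different parts are joined by an edge, and every vertex has at least $n/8r$ neighbours in each part other than its own. It suffices to show that $\Pi$ is then the only proper $r$-colouring, up to the order of the colours.

In any proper $r$-colouring, each part has a colour that appears on at least $\sqrt n$ of its vertices, and no colour does so in two parts. Each $V_i$ therefore has exactly one such colour, these colours are distinct, and each covers all but $r\sqrt n<n/8r$ vertices of its part. By the degree condition, the colour of $V_i$ appears nowhere outside $V_i$. Hence the colouring is $\Pi$.
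\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:typical}, \ref{lem:interior} and~\ref{lem:unique} and Proposition~\ref{prop:count}, the number of $H$-free graphs that are not $r$-partite is at most
\[
2^{t_r(n)-2^{-15}\eps^3n^2}+2\cdot r!\cdot e^{-n/100r^3}c_r(n).
\]
Since $c_r(n)\ge2^{t_r(n)}$ and $n$ exceeds a large power of $r$, this is at most $e^{-\sqrt n}c_r(n)$. Every $r$-partite graph is $H$-free, so the theorem follows.
\end{proof}

\section{Forbidden induced subgraphs}\label{sec:induced}

By Corollary~\ref{cor:transfer}, Theorem~\ref{thm:induced} reduces to an extremal problem for templates. We solve it using a simpler form of the exchange argument in Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:ramsey}
For every $0<\eps<1/2$ there exists $C(\eps)$ such that the following holds for all $r,t\in\N$ and $N\ge(r+1)^{C(\eps)t}$. Let $G$ be a graph on $N$ vertices with at most $(1-2\eps)N^2/2r$ non-edges, and colour all pairs of vertices red or blue. Then $G$ contains a copy of $K_{r+1}(t)$ in which each class is monochromatic.
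\end{lemma}

\begin{proof}
Choose $U$ to maximize $(1-\eps)|U|^2/2r$ minus the number of non-edges in $U$. Then $|U|\ge\sqrt\eps N$, and each vertex of $U$ is non-adjacent to at most $(1-\eps)|U|/r$ others. Set $\tau=\lceil2t/\eps\rceil$. Choose disjoint monochromatic sets $T_1,\dots,T_{r+1}\subset U$, each of size at most $\tau$ and possibly empty, that are completely joined to each other and have the largest possible total size. We may assume that $T_{r+1}$ is the smallest.

On average, a vertex of $U$ is non-adjacent to at most $(1-\eps)\tau$ other vertices of $T=T_1\cup\dots\cup T_r$. So at least $\eps|U|/2-r\tau$ vertices of $U\setminus T$ have at most $(1-\eps/2)\tau$ non-neighbours in $T$. There are at most $(er)^\tau$ possible sets of non-neighbours, so some set $R$ occurs for at least $4^\tau$ vertices. By Ramsey's theorem, $\tau$ of these vertices form a monochromatic set. Delete $R$ from $T$, and use this set in place of $T_{r+1}$. The total size cannot increase, and so $|T_{r+1}|\ge\tau-|R|\ge t$.
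\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Choose $a$ such that $V(H)$ cannot be partitioned into $a$ cliques and $r-a$ independent sets. Filling in $a$ parts of any subgraph of the Tur\'an graph gives a graph with no induced copy of $H$, which proves the lower bound.

For the upper bound, fix $0<\eps<1/4$, and set $v=v(H)$, $q=\lfloor\eps r\rfloor$ and $t=\lceil v/(q+1)\rceil$. The set $V(H)$ can be partitioned both into $r+1$ cliques and into $r+1$ independent sets, so $v\le(r+1)^2$. Hence $t\le2\sqrt v/\eps+1$. Let $P$ be the pattern that specifies all edges and non-edges of $H$, and set $N=\lceil\exp((\log n)^{0.55})\rceil$. We claim that every template $\Theta$ on $[N]$ of dimension greater than $\big(1-\frac{1-4\eps}r\big)\binom N2$ allows a placement of $P$.

Let $G$ be the graph of pairs with value $*$, and colour a pair blue if it has value $0$ and red otherwise. Since $t\log(r+2q+1)=O_\eps(\sqrt{\log n}\log\log n)$, we may apply Lemma~\ref{lem:ramsey} with $r+2q$ in place of $r$. We obtain $r+2q+1$ monochromatic $t$-sets, such that every pair between two of them has value $*$.

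Any partition of $V(H)$ into $r+1$ sets can be refined into sets of size at most $t$ by creating at most $q$ extra sets. If fewer than $q$ of our $t$-sets are red, we start from a partition of $V(H)$ into $r+1$ independent sets. If fewer than $q$ are blue, we start from a partition into $r+1$ cliques. Otherwise, if $a'$ sets are red and $b'$ are blue, we start from a partition into $a'-q$ cliques and $b'-q$ independent sets, which exists because $a'+b'-2q=r+1$. In each case, after refining, we can map the cliques into distinct red sets and the independent sets into distinct blue sets. This placement is allowed, which proves the claim.

Finally, $m_2(P)\le(v+1)/2$ and $\sqrt{\log N\log n}=o\big((\log n)^{4/5}\big)$, so Corollary~\ref{cor:transfer} applies for large $n$. As $1/N=o(1/r)$, at most $2^{t_r(n)+(2\eps+o(1))n^2/r}$ graphs have no induced copy of $H$. Since $\eps$ was arbitrary, the theorem follows.
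\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} V.E.~Alekseev, On the entropy values of hereditary classes of graphs, \emph{Discrete Math. Appl.}, \textbf{3} (1993), 191--199.

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.}, \textbf{12} (2003), 477--494.

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s and V.T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.}, \textbf{8} (1974), 205--218.

\bibitem{BBCLMS} J.~Balogh, N.~Bushaw, M.~Collares, H.~Liu, R.~Morris and M.~Sharifzadeh, The typical structure of graphs with no large cliques, \emph{Combinatorica}, \textbf{37} (2017), 617--632.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.}, \textbf{28} (2015), 669--709.

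\bibitem{BS} J.~Balogh and W.~Samotij, An efficient container lemma, \emph{Discrete Anal.}, 2020:17.

\bibitem{Bol} B.~Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica}, \textbf{8} (1988), 49--55.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s, On the structure of edge graphs, \emph{Bull. London Math. Soc.}, \textbf{5} (1973), 317--321.

\bibitem{BN} B.~Bollob\'as and V.~Nikiforov, The number of graphs with large forbidden subgraphs, \emph{European J. Combin.}, \textbf{31} (2010), 1964--1968.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Hereditary and monotone properties of graphs, in \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 70--78.

\bibitem{CC} M.~Campos and X.~Cheng, Containers meets Park--Pham, arXiv:2612.07914.

\bibitem{CS} M.~Campos and W.~Samotij, Towards an optimal hypergraph container lemma, arXiv:2408.06617.

\bibitem{CSz} V.~Chv\'atal and E.~Szemer\'edi, On the Erd\H{o}s--Stone theorem, \emph{J. London Math. Soc.}, \textbf{23} (1981), 207--214.

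\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.}, \textbf{2} (1986), 113--121.

\bibitem{EKR} P.~Erd\H{o}s, D.J.~Kleitman and B.L.~Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II}, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.}, \textbf{194} (2021), 475--495.

\bibitem{KPR} P.G.~Kolaitis, H.J.~Pr\"omel and B.L.~Rothschild, $K_{\ell+1}$-free graphs: asymptotic structure and a 0-1 law, \emph{Trans. Amer. Math. Soc.}, \textbf{303} (1987), 637--671.

\bibitem{KoS} A.~Kostochka and B.~Sudakov, On Ramsey numbers of sparse graphs, \emph{Combin. Probab. Comput.}, \textbf{12} (2003), 627--641.

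\bibitem{KMPS} G.~Kozma, T.~Meyerovitch, R.~Peled and W.~Samotij, What does a typical metric space look like?, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, \textbf{60} (2024), 11--53.

\bibitem{KS} G.~Kozma and W.~Samotij, Lower tails via relative entropy, \emph{Ann. Probab.}, \textbf{51} (2023), 665--698.

\bibitem{Lee} C.~Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.}, \textbf{185} (2017), 791--829.

\bibitem{Mar} K.~Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory}, \textbf{32} (1986), 445--446.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MS} T.S.~Motzkin and E.G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.}, \textbf{17} (1965), 533--540.

\bibitem{MNS} F.~Mousset, R.~Nenadov and A.~Steger, On the number of graphs without large cliques, \emph{SIAM J. Discrete Math.}, \textbf{28} (2014), 1980--1986.

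\bibitem{NRS} B.~Nagle, V.~R\"odl and M.~Schacht, Extremal hypergraph problems and the regularity method, in \emph{Topics in Discrete Mathematics}, Springer, 2006, 247--278.

\bibitem{Nik} V.~Nikiforov, Stability for large forbidden subgraphs, \emph{J. Graph Theory}, \textbf{62} (2009), 362--368.

\bibitem{PS} H.J.~Pr\"omel and A.~Steger, The asymptotic number of graphs not containing a fixed color-critical subgraph, \emph{Combinatorica}, \textbf{12} (1992), 463--473.

\bibitem{PS3} H.J.~Pr\"omel and A.~Steger, Excluding induced subgraphs III: a general asymptotic, \emph{Random Structures Algorithms}, \textbf{3} (1992), 19--31.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.}, \textbf{201} (2015), 925--992.

\end{thebibliography}
\end{document}
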